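\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algorithmic}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\eps}{\epsilon}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bPi}{\mathbf{\Pi}}
\newcommand{\opt}{\mathrm{opt}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\nnz}{nnz}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spn}{span}

\title{Optimal Dimensionality Reduction for Sums of Distances}
\author{Claude}
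\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let the rows of $A$ be $n$ points in $\R^d$. We compute a subspace $P$ of dimension $O(k/\eps^2)$ such that the projections of the points onto $P$, together with their distances to $P$, determine within a factor $1\pm\eps$ the sum of distances to every shape contained in a $k$-dimensional subspace. The running time is $O(\nnz(A)+d\poly(k/\eps))$, and neither bound hides logarithmic factors. Feng, Kacham and Woodruff obtained dimension $\tilde O(k^3/\eps^6)$, and the best bound previously stated for a polynomial time algorithm was $\tilde O(k/\eps^3)$. We prove that our dimension is optimal, even if the only shapes are $k$-median solutions. For sums of $p$-th powers of distances, with any constant $p\ge1$, the algorithm gives dimension $O(k/\eps^{\max(2,p)})$, which is again optimal for $k\ge2$. Finally, we determine the storage that an arbitrary data structure needs for sums of distances. For large inputs with integer entries bounded by $\Delta$, it is $\Theta((n+d)k(\eps^{-2}+\log\Delta))$ bits.
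\end{abstract}

\section{Introduction}

A large data set is often compressed before anyone knows which model will be fitted to it. A common method is to replace the points $a_1,\dots,a_n\in\R^d$ by their projections onto a subspace $P$. If $P$ has dimension $r$, this leaves about $(n+d)r$ numbers. We would like to know how small $r$ can be, and how quickly $P$ can be found, if the quality of every model is to be preserved.

In shape fitting, a model is a set $S\subseteq\R^d$, and its quality is measured by
\[
\cost(A,S)=\sum_{i=1}^n\dist(a_i,S)^p .
\]
We call a nonempty set a \emph{$k$-shape} if it lies in a subspace of dimension at most $k$. Examples are sets of $k$ centers, $k$-dimensional subspaces, and unions of $j$ subspaces of dimension $l$ with $jl\le k$. For $p=2$, Feldman, Schmidt and Sohler \cite{FSS13} showed that the top $O(k/\eps^2)$ principal components preserve the cost of all $k$-shapes. Our main interest is $p=1$, which is less sensitive to outliers and includes $k$-median.

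For $p=1$, Sohler and Woodruff \cite{SW18} proved that $O(k/\eps^2)$ dimensions suffice if each point also keeps its distance to $P$. For general $p$ their argument gives $O(k/\eps^{\max(2,p)})$; see \cite{WY25}. Their construction solves NP-hard subspace approximation problems and takes time exponential in $\poly(k/\eps)$. Feng, Kacham and Woodruff \cite{FKW21} gave the first polynomial time algorithm by using $1/\eps^2$ adaptive rounds of bicriteria approximation. Woodruff and Yasuda \cite[Appendix C]{WY25} used smaller bicriteria solutions in the same scheme. Table~\ref{tab} lists the resulting bounds.

Coresets reduce the number of points instead. For subspace queries and $p<2$, Lin, Mirrokni and Woodruff \cite{LMW26} recently obtained coresets of $\tilde O(k/\eps^2)$ points, improving on \cite{WY25}. No such result is possible for all $k$-shapes: if the points lie on a line, the coreset is itself a $1$-shape, and it assigns that shape cost zero. Random projections \cite{MMR19} preserve the cost of every partition into $k$ clusters, which is a different guarantee from answering queries $S\subseteq\R^d$.

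\begin{table}[t]
\centering
\begin{tabular}{lll}
\toprule
 & Dimension & Time to find $P$\\
\midrule
\cite{SW18} & $O(k/\eps^2)$ & exponential in $\poly(k/\eps)$\\
\cite{FKW21} & $\tilde O(k^3/\eps^6)$ & $\tilde O(\nnz(A)/\eps^2+(n+d)\poly(k/\eps))$\\
\cite{FKW21} & $\tilde O(k^{3.5}/\eps^6)$ & $\tilde O(nd+(n+d)\poly(k/\eps))$\\
\cite{WY25} & $\tilde O(k/\eps^3)$ & nearly input sparsity\\
Theorem~\ref{thm:main} & $O(k/\eps^2)$ & $O(\nnz(A)+d\poly(k/\eps))$\\
Theorem~\ref{thm:lower} & $\Omega(k/\eps^2)$ & any\\
\bottomrule
\end{tabular}
\caption{Dimensionality reduction for $p=1$.}\label{tab}
\end{table}

\subsection{Our Results}

Throughout, $p\ge1$ is a constant and $\bar p=\max(2,p)$. Hidden constants and the degrees of polynomials may depend on $p$. Our main result attains the existential bound of \cite{SW18} in input sparsity time.

\begin{theorem}[Dimensionality Reduction]\label{thm:main}
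Given $A\in\R^{n\times d}$, $k\ge1$ and $0<\eps<1$, one can compute in time $O(\nnz(A)+d\poly(k/\eps))$ an orthonormal basis of a subspace $P$ of dimension $O(k/\eps^{\bar p})$ such that, with probability at least $4/5$, every $k$-shape $S$ satisfies
\[
\sum_i\big(\dist(\P_Pa_i,S)^2+\dist(a_i,P)^2\big)^{p/2}=(1\pm\eps)\cost(A,S).
\]
\end{theorem}

Since $\nnz(A)\le nd$, this improves both the sparse and the dense algorithm of \cite{FKW21}. The reduced points can also be computed without a logarithmic overhead.

\begin{theorem}[Size Reduction]\label{thm:size}
In time $O(\nnz(A)+(n+d)\poly(k/\eps))$ one can compute $B\in\R^{d\times r}$ with $r=O(k/\eps^{\bar p})$ orthonormal columns, vectors $x_i\in\R^r$ and numbers $v_i\ge0$ such that, with probability at least $4/5$, every $k$-shape $S$ satisfies
\[
\sum_i\big(\dist(Bx_i,S)^2+v_i^2\big)^{p/2}=(1\pm\eps)\cost(A,S).
\]
\end{theorem}

Our dimension lower bound is not tied to this formula. Call a function $\Phi$ on shapes \emph{$P$-invariant} if $\Phi(US)=\Phi(S)$ for every orthogonal map $U$ that fixes $P$ pointwise. The estimates above are $P$-invariant. So is every estimate $\sum_jw_j(\dist(y_j,S)^2+v_j^2)^{p/2}$ with $y_j\in P$, whatever the points, weights and offsets. In the next two theorems, $\eps_0>0$ is a small constant.

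\begin{theorem}[Optimal Dimension]\label{thm:lower}
Let $\eps\le\eps_0$. In each case below there is an input $A$ for which a $P$-invariant $(1\pm\eps)$-approximation of $\cost(A,\cdot)$ on the given family exists only if $\dim P$ is as large as stated.
\begin{enumerate}
\item[(a)] For any $p\ge1$, and either all $k$-shapes with $k\ge1$ or all sets of at most $k$ points with $k\ge2$: $\dim P=\Omega(k/\eps^2)$.
\item[(b)] For $p>2$, $k\ge2$ and all $k$-shapes: $\dim P=\Omega(k/\eps^p)$.
\item[(c)] For $p=1$ and all subspaces of dimension at most $k$: $\dim P=\Omega(k/(q^3\eps^2))$, whenever $q$ is an even integer with $2\le q\le2\log_2(1/\eps)+2$ and $k\ge2q\lceil\eps^{-2/q}\rceil$.
\end{enumerate}
\end{theorem}

By (a) and (b), the dimension in Theorem~\ref{thm:main} is optimal for all $p\ge1$ and $k\ge2$. Part (c) shows that it remains optimal for subspace approximation when $k\ge\eps^{-\gamma}$, for any constant $\gamma>0$ and small $\eps$. It is optimal for that problem up to a factor $\log^3(1/\eps)$ once $k\ge C\log(1/\eps)$.

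A data structure need not be based on a subspace at all. The last theorem covers arbitrary encodings.

\begin{theorem}[Optimal Storage]\label{thm:bits}
Let $p=1$, $k\ge2$, $\eps\le\eps_0$, $n,d\ge k/\eps^2$ and $\Delta\ge2nd$. Consider encodings of the $n\times d$ integer matrices with entries in $[-\Delta,\Delta]$ from which $\cost(A,S)$ can be recovered within $1\pm\eps$ for every $k$-shape $S$. The optimal worst-case length of such an encoding is
\[
\Theta\big((n+d)\,k\,(\eps^{-2}+\log\Delta)\big)\ \text{bits}.
\]
\end{theorem}

In particular, the count of $O((n+d)k/\eps^2)$ numbers in Theorem~\ref{thm:size} is optimal up to the word length. The part of the lower bound that is proportional to $d$ was proved for $k$-median, in a similar range of parameters, by Zhu, Tian, Huang and Huang \cite{ZTHH24}. Dexter et al.\ \cite{DDWY23} proved an $\Omega(n/\eps^2)$ bound for $2$-means data structures that must output a partition.

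We do not optimize the $\poly(k/\eps)$ terms, and we claim no running time for the encoder in Theorem~\ref{thm:bits}. We also do not determine the optimal dimension for subspace queries with very small $k$, or for $p>2$ when $k=1$ or the shapes are restricted.

\section{Preliminaries and Technical Overview}

We write $\|\cdot\|$ for the Euclidean norm of a vector and the operator norm of a matrix, and $\P_V$ for the orthogonal projection onto $V$. The norm $\|F\|_{p,2}$ is the $\ell_p$ norm of the vector of Euclidean row norms of $F$. Sketching matrices are set in bold, and $C$ denotes a large constant that may change from line to line. Let
\[
\opt=\min_{\dim W\le k}\|A(I-\P_W)\|_{p,2}.
\]
Every $k$-shape satisfies $\cost(A,S)\ge\opt^p$.

We may assume $k<d$. Zero rows can be ignored when finding $P$, so there we assume $n\le\nnz(A)$. Running times are in the real arithmetic model: powers and Gaussian or exponential samples have unit cost, and a symmetric $t\times t$ matrix can be diagonalized in time $\poly(t)$.

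\begin{definition}[Representative subspace]
A subspace $P$ is \emph{$\eta$-representative} if $\|A(I-\P_P)\P_W\|_{p,2}\le\eta\cdot\opt$ for every subspace $W$ of dimension at most $k$.
\end{definition}

\begin{definition}[Bicriteria approximation]
A subspace $Q$ is an \emph{$(\alpha,\beta)$-approximation} if $\|A(I-\P_Q)\|_{p,2}\le\alpha\cdot\opt$ and $\dim Q\le\beta$.
\end{definition}

A \emph{CountSketch} matrix $\bS$ with $t$ rows has, independently in each column, one random sign in a uniformly random row \cite{CW13}. For fixed matrices $X,Y$, a fixed vector $z$ and a constant $u\ge1$,
\begin{equation}\label{eq:cs}
\E\|X^\T\bS^\T\bS Y-X^\T Y\|_F^2\le\frac2t\|X\|_F^2\|Y\|_F^2,
\qquad \E\|\bS z\|^u\le C_u\|z\|^u .
\end{equation}
The first bound is standard \cite{Woo14}. The second is the Kahane--Khintchine inequality, applied after fixing the positions of the signs. By the first bound and Markov's inequality, $\bS$ \emph{embeds} a fixed subspace of dimension at most $r$ with probability at least $1-8r^2/t$. By this we mean that $\|\bS y\|^2=(1\pm\frac12)\|y\|^2$ for all $y$ in the subspace.

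We use three more known facts.
\begin{enumerate}
\item[(F1)] An $r$-dimensional normed space has a basis of unit vectors in which the coordinates of every $y$ are at most the norm of $y$ in absolute value (Auerbach's lemma). Every subset of its unit ball has a $\rho$-net of size at most $(3/\rho)^r$, for $\rho\le1$.
\item[(F2)] Given $Y\in\R^{n'\times k}$, one can find in time $O(n'k^5)+\poly(k)$ at most $k$ rows such that every row of $Y$ is a combination of them with coefficients in $[-2,2]$. These rows form a \emph{barycentric spanner} \cite{AK08}.
\item[(F3)] The set of $n\times d$ matrices of rank at most $r$ and Frobenius norm at most $1$ contains a $\rho$-net, in Frobenius norm, of size $2^{O((n+d)r\log(2/\rho))}$ \cite[Lemma 3.1]{CP11}.
\end{enumerate}

\subsection{Technical Overview}

Take $p=1$. Sohler and Woodruff showed that an $O(\eps)$-representative subspace is enough. They and their successors obtain one by enlarging $P$ until no $k$ further dimensions reduce the cost by $\eps^2\opt$. This takes $1/\eps^2$ rounds, each of which must solve a subspace approximation problem accurately.

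We replace all of these rounds by one eigenvector computation. Let $b_i$ be the residual of $a_i$ with respect to a constant factor approximation $Q$, and let
\[
M=\sum_i\frac{b_ib_i^\T}{\|b_i\|}.
\]
The trace of $M$ is the cost of $Q$, which is $O(\opt)$. After we remove the top $m$ eigenvectors of $M$, any $k$ directions carry at most a $k/m$ fraction of this trace. By the Cauchy--Schwarz inequality, adding those eigenvectors to $Q$ gives an $O(\sqrt{k/m})$-representative subspace. Thus $m=O(k/\eps^2)$ suffices. This is a reweighted form of the argument of \cite{FSS13}. Reweighted covariance matrices are familiar from iterative algorithms for robust PCA \cite{DZHZ06,LMTZ15}; here a single reweighting gives a guarantee for all queries.

It remains to find $Q$ with $O(k)$ dimensions and to estimate $M$, in both cases without logarithmic losses. We first find a $\poly(k)$-approximation by sketching. Its residuals give a sampling distribution that is good enough for both tasks with $\poly(k/\eps)$ samples. One batch of samples drives stochastic gradient descent on a convex relaxation, whose solution we round to $Q$. A second batch estimates $M$. Any extra $\poly(k)$ factors affect only the number of samples, and not the final dimension.

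For the dimension lower bounds, we show that a small subspace $P$ misses half of the directions in the data. We place a shape in those directions and then change its cost by an orthogonal map that fixes $P$.

\section{Sum of Distances to a $k$-Shape}\label{sec:shape}

The first lemma says that representative subspaces preserve costs, even with inexact projections. It is a variant of the reductions in \cite{SW18,FKW21}. We measure the projection errors only in aggregate, which later saves a factor of $\log n$.

\begin{lemma}\label{lem:shape}
Let $\eta=\eps/(6p)$ and let $P$ be $\eta$-representative. Suppose that $y_i\in P$ and $v_i\ge0$, and that the errors $h_i=\|y_i-\P_Pa_i\|+|v_i-\dist(a_i,P)|$ satisfy $\|h\|_p\le\eta\cdot\opt$. Then every $k$-shape $S$ satisfies
\[
\sum_i\big(\dist(y_i,S)^2+v_i^2\big)^{p/2}=(1\pm\eps)\cost(A,S).
\]
\end{lemma}

The second lemma produces representative subspaces. Terms with $b_i=0$ are omitted from all sums.

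\begin{lemma}[Reweighted PCA]\label{lem:pca}
Let $Q$ be a subspace, let $b_i=(I-\P_Q)a_i$, and suppose that $\sum_i\|b_i\|^p\le\tau$. Put
\[
M=\sum_i\|b_i\|^{p-2}b_ib_i^\T .
\]
Let $\hat M\succeq0$ have range in $Q^\perp$ and satisfy $\|\hat M-M\|\le\tau/m$. Let $V$ be the span of the top $m$ eigenvectors of $\hat M$, or its range if its rank is smaller than $m$. Then $P=Q+V$ satisfies
\[
\|A(I-\P_P)\P_W\|_{p,2}\le(3k/m)^{1/\bar p}\,\tau^{1/p}
\qquad\text{whenever }\dim W\le k.
\]
\end{lemma}

\section{Bicriteria Approximations in Input Sparsity Time}\label{sec:bicrit}

\subsection{Constructing a $(\poly(k),k)$-Approximation}

Algorithm~\ref{alg:crude} follows the plan of Clarkson and Woodruff \cite{CW15}: sketch the columns, and use the sketch to select rows. To handle every $p$, we pass from $\ell_p$ to $\ell_\infty$ by exponential scaling, as in \cite{And17,WZ13}. Beforehand we compress blocks of rows, so that the selection takes time $O(n)+\poly(k)$.

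\begin{algorithm}[ht]
\caption{\textsc{CrudeSubspace}$(A,k)$}\label{alg:crude}
\begin{algorithmic}[1]
\STATE $t\gets\lceil800\cdot2^pk^{p+3}\rceil$, $b\gets tk^5$. Pad $A$ with zero rows to a multiple of $b$ rows.
\STATE $\bar\bS\gets\diag(\bS,\dots,\bS)$ for a $t\times b$ CountSketch matrix $\bS$.
\STATE $\bPi\gets\bD\bar\bS$, where $\bD=\diag(\xi_i^{-1/p})$ for independent standard exponentials $\xi_i$.
\STATE $\bR\gets\bS_1^\T\bG$, where $\bS_1$ is an $800k^2\times d$ CountSketch and $\bG$ is an $800k^2\times k$ standard Gaussian matrix.
\STATE $J\gets$ the row indices of a barycentric spanner of $\bPi A\bR$.
\RETURN the row space $Q_0$ of $(\bPi A)_{J*}$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:crude}
There is an explicit $K=\poly(k)$ such that Algorithm~\ref{alg:crude} returns a $(K,k)$-approximation with probability at least $0.9$. It runs in time $O(\nnz(A)+d\poly(k))$.
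\end{theorem}

\subsection{Constructing an $(O(1),3k)$-Approximation}

Let $c_i=(I-\P_{Q_0})a_i$. We minimize the convex function
\[
f(X)=\sum_if_i(X),\qquad f_i(X)=\|(I-X)c_i\|^p,
\]
over $\mathcal X=\{X=X^\T:\ 0\preceq X\preceq I,\ \tr X\le k\}$. For $p=1$ this is essentially the \textsc{Reaper} relaxation of Lerman, McCoy, Tropp and Zhang \cite{LMTZ15}, and stochastic methods for it appear in \cite{GZAL14}. The purpose of $Q_0$ is to bring the scale of $f$ within a factor $\poly(k)$ of $\opt^p$, so that $\poly(k)$ steps are enough. The idea of estimating residuals with only a few Gaussian vectors comes from \cite{CW15}.

\begin{algorithm}[ht]
\caption{\textsc{RefineSubspace}$(A,k,Q_0)$}\label{alg:refine}
\begin{algorithmic}[1]
\STATE $\ell_i\gets\|\bG^\T c_i\|^p$ for a $d\times(\lfloor p\rfloor+1)$ standard Gaussian matrix $\bG$.
\STATE $\Lambda\gets\sum_i\ell_i$ and $\pi_i\gets\ell_i/\Lambda$.
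\STATE $T\gets\lceil CkK^{2p}\rceil$, $\gamma\gets\sqrt{k/T}/\Lambda$, $X_1\gets0$. Draw $i_1,\dots,i_T$ independently from $\pi$.
\FOR{$j=1,\dots,T$}
\STATE $X_{j+1}\gets$ the Frobenius projection of $X_j-\gamma\nabla f_{i_j}(X_j)/\pi_{i_j}$ onto $\mathcal X$.
\ENDFOR
\STATE $Q_1\gets$ the span of the eigenvectors of $\bar X=\frac1T\sum_{j\le T}X_j$ with eigenvalue at least $1/2$.
\RETURN $Q=Q_0+Q_1$ and $\pi$.
\end{algorithmic}
\end{algorithm}

If $\Lambda=0$, then almost surely $Q_0$ contains every point, and the whole procedure stops with $P=Q_0$. Otherwise we ignore the rows with $c_i=0$.

\begin{theorem}\label{thm:refine}
Let $Q_0$ be a $(K,k)$-approximation. With probability at least $0.97$, Algorithm~\ref{alg:refine} returns a $(400,3k)$-approximation $Q\supseteq Q_0$ and a distribution $\pi$ with
\begin{equation}\label{eq:var}
\sum_i\|c_i\|^{2p}/\pi_i\le CK^{2p}\opt^{2p}.
\end{equation}
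It runs in time $O(\nnz(A)+d\poly(k))$.
\end{theorem}

\section{Dimensionality Reduction}\label{sec:dimred}

Algorithm~\ref{alg:main} estimates the matrix $M$ of Lemma~\ref{lem:pca} by sampling from $\pi$. It then projects the points by sketched least squares, using a single sketch for all of them.

\begin{algorithm}[ht]
\caption{\textsc{Reduce}$(A,k,\eps)$}\label{alg:main}
\begin{algorithmic}[1]
\STATE $Q_0\gets\textsc{CrudeSubspace}(A,k)$ and $(Q,\pi)\gets\textsc{RefineSubspace}(A,k,Q_0)$.
\STATE $m\gets\lceil Ck/\eps^{\bar p}\rceil$, $T\gets\lceil Cm^2K^{2p}\rceil$. Draw fresh indices $i_1,\dots,i_T$ independently from $\pi$.
\STATE $\hat M\gets\frac1T\sum_j\|b_{i_j}\|^{p-2}b_{i_j}b_{i_j}^\T/\pi_{i_j}$, where $b_i=(I-\P_Q)a_i$.
\STATE $P\gets Q+V$, with $V$ as in Lemma~\ref{lem:pca}. Let $B\in\R^{d\times r}$ be an orthonormal basis of $P$.
\STATE $\bS\gets$ a CountSketch matrix with $t=\lceil Cr^2/\eps^{2p}\rceil$ rows.
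\STATE $x_i\gets(\bS B)^+\bS a_i$ and $v_i\gets\|\bS a_i-\bS Bx_i\|$ for all $i$.
\RETURN $B$ and the pairs $(x_i,v_i)$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:alg}
Let $\eta=\eps/(6p)$. With probability at least $0.84$, the subspace $P$ is $\eta$-representative and the errors $h_i=\|x_i-B^\T a_i\|+|v_i-\dist(a_i,P)|$ satisfy $\|h\|_p\le\eta\cdot\opt$. Steps 1--4 take time $O(\nnz(A)+d\poly(k/\eps))$, and steps 5--6 take time $O(\nnz(A)+(n+d)\poly(k/\eps))$.
\end{theorem}

We have $\dim P\le3k+m$. Lemma~\ref{lem:shape} now gives Theorem~\ref{thm:main} when applied to the exact projections and distances, and Theorem~\ref{thm:size} when applied to $y_i=Bx_i$.

\section{Optimal Dimension and Storage}\label{sec:opt}

All of our lower bounds use one observation. If $x>0$, $x\ge(1+3\eps)y$ and $\eps<1/3$, then no number is a $(1\pm\eps)$-approximation of both $x$ and $y$. We say that such $x$ and $y$ are \emph{separated}.

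For Theorem~\ref{thm:lower}, we separate $\cost(A,S)$ from $\cost(A,US)$ for some orthogonal $U$ that fixes $P$. Part (a) uses standard basis vectors, as does the coreset lower bound of \cite{CLSS22}. In part (b), a long extra coordinate lets the shape move away from a few points while staying near all the others. In part (c), some directions of the query subspace reweight the points and the remaining directions detect the error. Its Fourier argument is in the spirit of Li, Wang and Woodruff \cite{LWW21}.

The lower bound in Theorem~\ref{thm:bits} is a packing argument. For the upper bound, we first store a part of rank $O(k)$ to high precision. We then store the reweighted residual as a sum of $O(1/\eps^2)$ matrices of rank $k$, each to only constant precision, in the manner of the Frieze--Kannan decomposition \cite{FK99}.

\appendix

\section{Missing Proofs from Section~\ref{sec:shape}}

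\begin{proof}[Proof of Lemma~\ref{lem:shape}]
Let $W=(I-\P_P)\spn(S)$. Then $\dim W\le k$, $W\perp P$ and $S\subseteq P+W$. Decompose
\[
a_i=\P_Pa_i+z_i+z_i',\qquad z_i\in W,\quad z_i'\perp P+W .
\]
The numbers $\dist(a_i,S)$ and $(\dist(\P_Pa_i,S)^2+\dist(a_i,P)^2)^{1/2}$ are the norms of the vectors
\[
\big(\dist(\P_Pa_i+z_i,S),\ \|z_i'\|,\ 0\big)
\quad\text{and}\quad
\big(\dist(\P_Pa_i,S),\ \|z_i'\|,\ \|z_i\|\big).
\]
Since $\dist(\cdot,S)$ is $1$-Lipschitz, they differ by at most $\sqrt2\|z_i\|$. Replacing $(\P_Pa_i,\dist(a_i,P))$ by $(y_i,v_i)$ changes the second number by at most $h_i$.

The $z_i$ are the rows of $A(I-\P_P)\P_W$. Hence the vector of true distances and the vector of estimates differ in $\ell_p$ norm by at most
\[
(\sqrt2+1)\eta\cdot\opt\le\frac{\eps}{2p}\cost(A,S)^{1/p}.
\]
The claim follows because $(1\pm\eps/(2p))^p$ lies in $[1-\eps,1+\eps]$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pca}]
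Let $N=I-\P_V$. Since $V\perp Q$, we have $(I-\P_P)a_i=Nb_i$. By Weyl's inequality and $\tr M\le\tau$,
\[
\|NMN\|\le\lambda_{m+1}(\hat M)+\tau/m\le\lambda_{m+1}(M)+2\tau/m\le3\tau/m .
\]
Put $\theta_i=\|\P_WNb_i\|/\|b_i\|\in[0,1]$. Then
\[
\sum_i\|b_i\|^p\theta_i^2=\tr(\P_WNMN)\le3k\tau/m .
\]
The quantity to be bounded is $\|A(I-\P_P)\P_W\|_{p,2}^p=\sum_i\|b_i\|^p\theta_i^p$. If $p\ge2$, it is at most $3k\tau/m$, because $\theta_i^p\le\theta_i^2$. If $p<2$, H\"older's inequality bounds it by $(3k\tau/m)^{p/2}\tau^{1-p/2}$. In both cases the bound equals $(3k/m)^{p/\bar p}\tau$.
\end{proof}

\section{Missing Proofs from Section~\ref{sec:bicrit}}

\subsection{The Two Sketches}

\begin{lemma}\label{lem:sketch}
There is an explicit $\kappa=\poly(k)$ for which the matrices $\bPi$ and $\bR$ of Algorithm~\ref{alg:crude} have the following properties. All subspaces and matrices below are fixed in advance.
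\begin{enumerate}
\item[(i)] If $\dim\mathcal U\le k$, then with probability at least $0.97$, $\|y\|_p\le\kappa\|\bPi y\|_\infty$ for all $y\in\mathcal U$.
\item[(ii)] For any $F$, with probability at least $0.99$, $\|\bPi F\|_{\infty,2}\le\kappa\|F\|_{p,2}$.
\item[(iii)] If $\dim W=k$, then with probability at least $0.98$, $\|x\|\le\kappa\|\bR^\T x\|$ for all $x\in W$.
\item[(iv)] For any $F$, with probability at least $0.98$, $\|F\bR\|_{p,2}\le\kappa\|F\|_{p,2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a fixed vector $z\ne0$ and $s>0$, independence of the exponentials gives
\begin{equation}\label{eq:exp}
\Pr\big[\|\bD z\|_\infty\le s\|z\|_p\big]=e^{-s^{-p}}\ge1-s^{-p}.
\end{equation}

(i) Call a block of $b$ coordinates \emph{bad} if $\bS$ does not embed the restriction of $\mathcal U$ to that block. Each block is bad with probability at most $8k^2/t\le(2k)^{-p}/(100k)$. Let $\mathcal B$ be the union of the bad blocks, and let $(y_j)$ be an Auerbach basis of $\mathcal U$ in the $\ell_p$ norm. Then
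\[
\E\sum_j\|(y_j)_{\mathcal B}\|_p^p\le(2k)^{-p}/100 .
\]
So with probability at least $0.99$, every $j$ has $\|(y_j)_{\mathcal B}\|_p\le1/(2k)$, and hence every $y\in\mathcal U$ has $\|y_{\mathcal B}\|_p\le\|y\|_p/2$. On a good block $I$,
\[
\|\bS y_I\|_p\ge\frac{\|\bS y_I\|}{\sqrt t}\ge\frac{\|y_I\|}{\sqrt{2t}}\ge\frac{\|y_I\|_p}{\sqrt{2tb}} .
\]
Therefore $\|\bar\bS y\|_p\ge\|y\|_p/\sqrt{8tb}$ on $\mathcal U$.

Now fix $\bS$, and apply \eqref{eq:exp} with $s=100k$ to an Auerbach basis of $\bar\bS\mathcal U$. With probability at least $0.99$, we get $\|\bD z\|_\infty\le100k^2\|z\|_p$ on all of $\bar\bS\mathcal U$. Take a $1/(4000k^4)$-net of the $\ell_p$ unit sphere of this space, of size at most $(12000k^4)^k\le e^{10k^2}$. By \eqref{eq:exp}, a given net point has $\|\bD z\|_\infty\le1/(20k^2)$ with probability at most $e^{-20k^2}$. So with probability at least $0.99$, no net point does. When both events hold, $\|\bD z\|_\infty\ge1/(40k^2)$ on the whole sphere.

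(ii) On each block, $\|\bS F_{I*}\|_{p,2}\le\|F_{I*}\|_{1,2}\le b\|F_{I*}\|_{p,2}$. Apply \eqref{eq:exp} with $s=100$ to the vector of row norms of $\bar\bS F$.

(iii) With probability at least $0.99$, $\bS_1$ embeds $W$. The restriction of $\bG^\T$ to $\bS_1W$ is then a $k\times k$ standard Gaussian matrix $\bG_0$. The distance from a column of $\bG_0$ to the span of the others is distributed as $|N(0,1)|$. With probability at least $0.99$, all $k$ of these distances exceed $1/(100k)$. They are the reciprocals of the row norms of $\bG_0^{-1}$, so $\|\bG_0^{-1}\|\le100k^{3/2}$.

(iv) We have $\|F\bR\|_{p,2}\le\|\bG\|_F\|F\bS_1^\T\|_{p,2}$. Apply Markov's inequality to $\|\bG\|_F^2$ and, using \eqref{eq:cs}, to $\|F\bS_1^\T\|_{p,2}^p$.
\end{proof}

\subsection{The Crude Approximation}

\begin{proof}[Proof of Theorem~\ref{thm:crude}]
Let $W^*$ be an optimal subspace of dimension $k$. Put $A^*=A\P_{W^*}$ and $E=A-A^*$, so that $\|E\|_{p,2}=\opt$. Apply Lemma~\ref{lem:sketch} as follows: (i) to the column space of $A^*$, (ii) to $E$ and to $E\bR$, (iii) to $W^*$, and (iv) to $E$. All of these hold together with probability at least $0.9$.

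Write $\bPi A\bR=\Gamma(\bPi A\bR)_{J*}$, where the entries of $\Gamma$ lie in $[-2,2]$, and let $H=I-\Gamma I_{J*}$. The rows of $H$ have $\ell_1$ norm at most $3k$, and $H\bPi A\bR=0$. Thus $H\bPi A^*\bR=-H\bPi E\bR$. The rows of $H\bPi A^*$ lie in $W^*$, so
\[
\|H\bPi A^*\|_{\infty,2}\le\kappa\|H\bPi E\bR\|_{\infty,2}\le3k\kappa^3\opt .
\]
Let $N=I-\P_{Q_0}$. Since $(\bPi A)_{J*}N=0$, we have $\bPi AN=H\bPi AN$. Hence
\[
\|\bPi A^*N\|_{\infty,2}=\|(H\bPi A^*+H\bPi E-\bPi E)N\|_{\infty,2}\le7k\kappa^3\opt .
\]
Let $(u_j)$ be an orthonormal basis of the row space of $A^*N$, which has dimension at most $k$. Each $A^*Nu_j$ lies in the column space of $A^*$, so
\[
\|A^*N\|_{p,2}\le\sum_j\|A^*Nu_j\|_p\le\kappa\sum_j\|\bPi A^*Nu_j\|_\infty\le7k^2\kappa^4\opt .
\]
Adding $\|EN\|_{p,2}\le\opt$ proves the claim with $K=8k^2\kappa^4$.

The matrix $\bPi A$ has $n'\le n/k^5+t$ rows and at most $\nnz(A)$ nonzero entries. Forming $((\bPi A)\bS_1^\T)\bG$ takes time $O(\nnz(A)+d+n'k^3)+\poly(k)$. By (F2), the spanner takes time $O(n)+\poly(k)$. An orthonormal basis of $Q_0$ takes time $O(dk^2)$.
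\end{proof}

\subsection{The Constant Factor Approximation}

\begin{proof}[Proof of Theorem~\ref{thm:refine}]
\emph{The sampling distribution.} Let $\sigma=\sum_i\|c_i\|^p\le K^p\opt^p$. Each $\ell_i$ is distributed as $\|c_i\|^p\chi^p$, where $\chi$ is a chi variable with more than $p$ degrees of freedom. Both $\E\chi^p$ and $\E\chi^{-p}$ are therefore finite. By Markov's inequality, with probability at least $0.98$,
\[
\Lambda\le C\sigma\qquad\text{and}\qquad\sum_i\|c_i\|^{2p}/\ell_i\le C\sigma .
\]
Condition on this event. By Cauchy--Schwarz, $\sigma^2\le\Lambda\cdot C\sigma$, so $\Lambda=\Theta(\sigma)$. Hence $\sum_i\|c_i\|^{2p}/\pi_i=O(\Lambda^2)$, and \eqref{eq:var} follows.

\emph{Gradient descent.} Let $W^*$ be an optimal subspace, and let $X^*\in\mathcal X$ be the projection onto $(I-\P_{Q_0})W^*$. Then $\|(I-X^*)c_i\|\le\dist(a_i,W^*)$, so $f(X^*)\le\opt^p$. Also $\|X^*\|_F^2\le k$. For $X\in\mathcal X$ and $z=(I-X)c_i$ we use the subgradient
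\[
\nabla f_i(X)=-\tfrac p2\|z\|^{p-2}(zc_i^\T+c_iz^\T),
\]
taken to be zero if $z=0$. Its Frobenius norm is at most $p\|c_i\|^p$. Thus, given $X_j$, the matrix $H_j=\nabla f_{i_j}(X_j)/\pi_{i_j}$ is an unbiased estimate of a subgradient of $f$, and $\E\|H_j\|_F^2=O(\Lambda^2)$. Projection onto $\mathcal X$ does not increase the distance to $X^*$, so
\[
\|X_{j+1}-X^*\|_F^2\le\|X_j-X^*\|_F^2-2\gamma\langle H_j,X_j-X^*\rangle+\gamma^2\|H_j\|_F^2 .
\]
Taking expectations, summing over $j$ and using convexity gives
\[
\E f(\bar X)-f(X^*)\le\frac{k}{2\gamma T}+O(\gamma\Lambda^2)=O\big(\Lambda\sqrt{k/T}\big)\le\opt^p .
\]
Hence $f(\bar X)\le200\,\opt^p$ with probability at least $0.99$.

\emph{Rounding.} Since $\tr\bar X\le k$, we have $\dim Q_1\le2k$. The space $Q_1^\perp$ is invariant under $I-\bar X$, whose eigenvalues there exceed $1/2$. So
\[
\dist(a_i,Q)\le\|(I-\P_{Q_1})c_i\|\le2\|(I-\bar X)c_i\|,
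\]
and $Q$ is a $(400,3k)$-approximation.

\emph{Running time.} We get all the $\ell_i$ by multiplying $A$ with $(I-\P_{Q_0})\bG$, which has $O(1)$ columns. After $O(n)$ preprocessing, the alias method draws each sample in constant time. Let $L$ be the span of the sampled $c_i$. The map $X\mapsto\P_LX\P_L$ sends $\mathcal X$ into itself, and it does not increase the distance to any matrix supported on $L$. By induction, every iterate is supported on $L$, so we can work in an orthonormal basis of $L$. Projecting onto $\mathcal X$ then amounts to diagonalizing a matrix of order at most $T$ and projecting its eigenvalues onto $\{\lambda:0\le\lambda_j\le1,\ \sum_j\lambda_j\le k\}$. The total time is $O(\nnz(A)+d\poly(T))$.
\end{proof}

\section{Missing Proofs from Section~\ref{sec:dimred}}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Condition on the conclusions of Theorems~\ref{thm:crude} and~\ref{thm:refine}, and let $\tau=(400\,\opt)^p$. Since $Q\supseteq Q_0$, we have $\|b_i\|\le\|c_i\|$. The matrix $\hat M$ is an average of $T$ independent unbiased estimates of $M$, so \eqref{eq:var} gives
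\[
\E\|\hat M-M\|_F^2\le\frac1T\sum_i\frac{\|b_i\|^{2p}}{\pi_i}\le\frac{\tau^2}{100m^2}.
\]
With probability at least $0.99$, Lemma~\ref{lem:pca} applies, and it shows that $P$ is $400(3k/m)^{1/\bar p}$-representative. This parameter is at most $\eta$ by the choice of $m$. The eigenvectors of $\hat M$ are computed inside the span of the $T$ sampled vectors, in time $d\poly(T)$.

Now fix $P$, and let $z_i=(I-\P_P)a_i$. Then $\sum_i\|z_i\|^p\le\tau$. Let $\mathcal E$ be the event that $\bS$ embeds $P$, which has probability at least $0.99$. On $\mathcal E$, the error $\delta_i=x_i-B^\T a_i$ equals $(\bS B)^+\bS z_i$, and $v_i=\|\bS z_i-\bS B\delta_i\|$. Therefore
\[
\|\delta_i\|\le2\min\big(\|B^\T\bS^\T\bS z_i\|,\ \|\bS z_i\|\big),
\qquad
h_i\le3\|\delta_i\|+\big|\|\bS z_i\|-\|z_i\|\big| .
\]
In particular $h_i=0$ if $z_i=0$. Otherwise let $Y_i=1_{\mathcal E}\,h_i/\|z_i\|$. We have $B^\T z_i=0$ and
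\[
\big|\|\bS z_i\|-\|z_i\|\big|\le\big|\|\bS z_i\|^2-\|z_i\|^2\big|/\|z_i\|,
\]
so the first bound in \eqref{eq:cs} gives $\E Y_i^2=O(r/t)$. The second bound gives $\E Y_i^{2p}=O(1)$. By Cauchy--Schwarz,
\[
\E Y_i^p\le(\E Y_i^2)^{1/2}(\E Y_i^{2p-2})^{1/2}=O(\sqrt{r/t}).
\]
Thus $\E[1_{\mathcal E}\|h\|_p^p]=O(\tau\sqrt{r/t})\le(\eta\cdot\opt)^p/100$, and Markov's inequality applies.

The failure probabilities add up to at most $0.1+0.03+0.03=0.16$. The matrices $A\bS^\T$ and $\bS B$ take time $O(\nnz(A)+(n+d)\poly(k/\eps))$ to form. After that, each point takes time $\poly(k/\eps)$.
\end{proof}

\section{Missing Proofs from Section~\ref{sec:opt}}

\subsection{Dimension Lower Bounds}

For parts (a) and (b) of Theorem~\ref{thm:lower}, we work in a space with orthonormal basis $e_0,\dots,e_{2N}$. Here $N=jh$, and the integers $j\ge1$ and $h\ge2$ are chosen below. Suppose that $\dim P\le N/2$, and put
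\[
V=P^\perp\cap\spn(e_1,\dots,e_N),\qquad V'=P^\perp\cap\spn(e_{N+1},\dots,e_{2N}).
\]
Both spaces have dimension at least $N/2\ge j$, and $\sum_{i=1}^N\|\P_Ve_i\|^2=\dim V\ge N/2$. Given any $j$ vectors in $V$, there is an orthogonal map $U$ that sends them into $V'$ and is the identity on $(V+V')^\perp$. This map fixes $e_0$ and every point of $P$. In each part we find a shape $S$ for which $\cost(A,S)$ and $\cost(A,US)$ are separated, which proves that $\dim P>N/2$ is necessary.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
Let $h=\lfloor1/(144\eps^2)\rfloor$. Take $j=k$ for $k$-shapes, and $j=\lfloor k/2\rfloor$ for sets of at most $k$ points. The input consists of $\pm e_1,\dots,\pm e_N$.

Split $[N]$ into blocks $I_1,\dots,I_j$ of size $h$. By averaging over signs, there is a $\pm1$ vector $\sigma_l$ supported on $I_l$ with $\|\P_V\sigma_l\|^2\ge\sum_{i\in I_l}\|\P_Ve_i\|^2$. Choose a unit vector $c_l\in V$ with
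\[
\langle c_l,\sigma_l\rangle=\|\P_V\sigma_l\|\ge\|\P_V\sigma_l\|^2/\sqrt h .
\]
Then $\mu_i=\max_l|\langle c_l,e_i\rangle|$ satisfies $\sum_{i=1}^N\mu_i\ge N/(2\sqrt h)$. Let $S=\{\pm c_1,\dots,\pm c_j\}$. Since $(1-\mu)^{p/2}\le1-\mu/2$ on $[0,1]$,
\[
\cost(A,S)=2\sum_{i=1}^N(2-2\mu_i)^{p/2}\le2^{1+p/2}N\Big(1-\frac1{4\sqrt h}\Big)\le2^{1+p/2}N(1-3\eps).
\]
If $U$ sends the $c_l$ into $V'$, then $\cost(A,US)=2^{1+p/2}N$. The two costs are separated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
Let $j=k-1$, $h=\lfloor(3(1+2^{p/2})\eps)^{-p}\rfloor$ and $t=h^{1/p}$. The input points are $a_i=(t+1)ie_0+e_i$ for $i\in[N]$.

Put $\mu_i=\|\P_Ve_i\|$, and let $J$ index the $j$ largest of these values. Since $\sum_i\mu_i\ge\sum_i\mu_i^2\ge N/2$, we have $\sum_{i\in J}\mu_i\ge j/2$. For $i\in J$, choose a unit vector $c_i\in V$ with $\langle c_i,e_i\rangle=\mu_i$. For $i\notin J$, put $c_i=0$. The points
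\[
s_i=(t+1)ie_0-tc_i,\qquad i\in[N],
\]
form a $k$-shape $S$. Let $U$ send the $c_i$ into $V'$. The spacing along $e_0$ makes $s_i$ a nearest point of $S$ to $a_i$, and $Us_i$ a nearest point of $US$ to $a_i$. Thus
\[
\cost(A,US)=N-j+j(1+t^2)^{p/2}\le(1+2^{p/2})N .
\]
By convexity of $x\mapsto x^{p/2}$,
\[
\cost(A,S)-\cost(A,US)=\sum_{i\in J}\Big((1+t^2+2t\mu_i)^{p/2}-(1+t^2)^{p/2}\Big)
\ge pt^{p-1}\sum_{i\in J}\mu_i\ge\frac Nt .
\]
Since $t\le1/(3(1+2^{p/2})\eps)$, the two costs are separated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(c)]
\emph{A Fourier coefficient.} Let $\phi(s)=(2+s^2)^{-1/2}$. For independent random signs $\theta_1,\dots,\theta_q$, put
\[
\hat\phi=\E\big[\phi(\theta_1+\dots+\theta_q)\,\theta_1\cdots\theta_q\big].
\]
Let $\xi$ be the product of two independent standard Gaussians, divided by $\sqrt2$. Then $\phi(s)=2^{-1/2}\E e^{\mathrm is\xi}$. As $q$ is even, this gives $|\hat\phi|=2^{-1/2}\E\sin^q\xi$. On the interval $|\xi-\pi/2|\le q^{-1/2}$, we have $\sin^q\xi\ge1/2$, and the density of $\xi$ is at least an absolute constant. So $\hat\phi^2\ge c/q$ for an absolute constant $c\in(0,1)$.

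\emph{The input.} Let $j=\lfloor k/2\rfloor$, $g=\lceil\eps^{-2/q}\rceil$ and $k'=j+qg\le k$. Let
\[
h=\lfloor c^2/(256q^3\eps^2)\rfloor\le g^q,\qquad N=jh .
\]
For small $\eps_0$ we have $\sqrt h\ge2q/c$. Fix a set $Z\subseteq[g]^q$ of size $h$. For $(l,z)\in[j]\times Z$, put
\[
u_{l,z}=(e_l,e_{z_1},\dots,e_{z_q})\in\R^j\oplus(\R^g)^q=\R^{k'} .
\]
With $L=k/\eps$, the input points are $a_{l,z}=(Lu_{l,z},e_{l,z},0)\in\R^{k'}\oplus\R^N\oplus\R$.

\emph{The query.} Suppose that $\dim P\le N/2$. Let $V$ be the intersection of $P^\perp$ with the summand $\R^N$, so that $\dim V\ge N/2$. For a random $\theta\in\{\pm1\}^{q\times g}$, put
\[
s_z=\sum_{r=1}^q\theta_{r,z_r},\qquad\omega_l=\sum_{z\in Z}\phi(s_z)e_{l,z}.
\]
Choose a unit vector $c_l\in V$ with $\langle c_l,\omega_l\rangle=\|\P_V\omega_l\|$. Define a linear map $X:\R^{k'}\to\R^N\oplus\R$ by sending the first $j$ basis vectors to $(c_l,0)$ and the others to $(0,\theta_{r,a})$. Then $Xu_{l,z}=(c_l,s_z)$ and $\|X\|^2\le k$. Our query is $W=\{(Lu,Xu):u\in\R^{k'}\}$. The reflection $U=I-2\P_V$ fixes $P$, and $UW$ is the same subspace with each $c_l$ replaced by $-c_l$.

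The distance from a point $(Lu,y)$ to $W$ equals $\|(I+XX^\T/L^2)^{-1/2}(y-Xu)\|$. It therefore lies between $\|y-Xu\|/(1+\eps^2)$ and $\|y-Xu\|$. Put $x_{l,z}=\langle c_l,e_{l,z}\rangle$ and
\[
F_\pm=\sum_{l,z}\sqrt{2+s_z^2\pm2x_{l,z}} .
\]
Then $\cost(A,W)\le F_-$ and $\cost(A,UW)\ge F_+/(1+\eps^2)$. So it suffices to find $\theta$ with $F_+\ge(1+4\eps)F_-$.

\emph{The gap.} For $|y|\le1$ we have $\sqrt{1+y}-\sqrt{1-y}\ge y-y^2/2$. Applying this with $y=2x_{l,z}/(2+s_z^2)$ gives
\[
F_+-F_-\ge\sum_{l,z}\big(2x_{l,z}\phi(s_z)-x_{l,z}^2\big)\ge\sum_l\big(2\|\P_V\omega_l\|-1\big).
\]
The characters $\prod_r\theta_{r,z_r}$, for $z\in Z$, are distinct. The Fourier coefficient of $\omega_l$ at the character indexed by $z$ is $\hat\phi\,e_{l,z}$, because $s_{z'}$ does not depend on all variables of that character when $z'\ne z$. Bessel's inequality gives
\[
\sum_l\E\|\P_V\omega_l\|^2\ge\hat\phi^2\sum_{l,z}\|\P_Ve_{l,z}\|^2\ge\frac{cN}{2q}.
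\]
Since $\|\omega_l\|\le\sqrt h$, we conclude that
\[
\E(F_+-F_-)\ge\frac{cN}{q\sqrt h}-\frac Nh\ge\frac{cN}{2q\sqrt h}\ge8\eps N\sqrt q .
\]
On the other hand, $\E F_-\le N\sqrt{4+q}\le2N\sqrt q$. Thus $\E[F_+-(1+4\eps)F_-]\ge0$, and some $\theta$ works.
\end{proof}

\subsection{Storage Lower Bound}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:bits}]
Two inputs need different encodings if their costs on some $k$-shape are separated. We give families in which every pair has this property. Unspecified entries are zero.

\emph{The term $\log\Delta$.} In the first family, row $i$ begins with $(i,x_i)$, where $x_i\in[\Delta]^{k-1}$ is arbitrary. In the second, row $l\le k$ is $(e_l,x_l)$, where $e_l\in\R^k$ and $x_l\in[\Delta]^{d-k}$ is arbitrary. In either family, the rows of a member form a $k$-shape that has cost zero on that member and positive cost on all the others. The families have sizes $\Delta^{n(k-1)}$ and $\Delta^{k(d-k)}$, which gives $\Omega((n+d)k\log\Delta)$ bits.

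\emph{The term $\eps^{-2}$.} Let $m=\lfloor k/(3456\eps^2)\rfloor$, which is at least $k$ for small $\eps_0$. Let $(n_0,d_0)$ be either $(n,m)$ or $(m,d-1)$. By the Gilbert--Varshamov bound, there are $2^{\Omega(n_0d_0)}$ matrices in $\{\pm1\}^{n_0\times d_0}$ that pairwise differ in at least a quarter of their entries. To such a matrix, with rows $y_i$, we associate the input with rows $(2di,y_i)$ for $i\le n_0$.

Take two of these inputs $A$ and $A'$, and let $\delta_i=y_i-y_i'$. We have $\sum_i\|\delta_i\|^2\ge n_0d_0$ and $\|\delta_i\|\le2\sqrt{d_0}$, so $\sum_i\|\delta_i\|\ge n_0\sqrt{d_0}/2$. All the $\delta_i$ lie in one $m$-dimensional subspace of $\R^{d_0}$. Let $W$ be a uniformly random subspace of it of dimension $j=k-1$. For a unit vector $x$ in the $m$-dimensional subspace,
\[
\E\|\P_Wx\|^2=\frac jm,\qquad\E\|\P_Wx\|^4=\frac{j(j+2)}{m(m+2)}\le\frac{3j^2}{m^2}.
\]
H\"older's inequality gives $\E\|\P_Wx\|\ge\sqrt{j/(3m)}\ge24\eps$. So we can fix $W$ with $\sum_i\|\P_W\delta_i\|\ge12\eps n_0\sqrt{d_0}$.

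Choose $w_i\in W$ of norm $\sqrt{d_0}$ with $\langle w_i,\delta_i\rangle=\sqrt{d_0}\|\P_W\delta_i\|$. Let $S$ be the $k$-shape consisting of the origin and the points $(2di,w_i)$. In both inputs, $(2di,w_i)$ is a nearest point of $S$ to row $i\le n_0$. Moreover,
\[
\|y_i'-w_i\|-\|y_i-w_i\|=\frac{2\langle w_i,\delta_i\rangle}{\|y_i'-w_i\|+\|y_i-w_i\|}\ge\frac12\|\P_W\delta_i\| .
\]
Hence $\cost(A',S)-\cost(A,S)\ge6\eps n_0\sqrt{d_0}$, while $\cost(A,S)\le2n_0\sqrt{d_0}$. The costs are separated. The two choices of $(n_0,d_0)$ together give $\Omega((n+d)k/\eps^2)$ bits.
\end{proof}

\subsection{Storage Upper Bound}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:bits}]
We assign a short record to each input, so that inputs with the same record have nearly the same cost on every $k$-shape. The decoder answers queries using one fixed input with the given record.

If $A$ has rank at most $k$, we record the rows and columns through a largest nonsingular submatrix. These determine $A$ and take $O((n+d)k\log\Delta)$ bits. From now on the rank exceeds $k$.

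\emph{Step 1: a part of rank $O(k)$.} Let $A_{IJ}$ be a $k\times k$ submatrix whose determinant has the largest absolute value. Record its rows and columns, which determine $A_0=A_{*J}A_{IJ}^{-1}A_{I*}$. We recall the argument of \cite{GT01}. A nonzero entry $\rho$ of $A-A_0$ equals $\pm\det N/\det A_{IJ}$, where $N$ is a $(k+1)\times(k+1)$ submatrix containing $A_{IJ}$. By maximality, the entries of $N^{-1}$ are at most $1/|\rho|$ in absolute value. Hence
\[
|\rho|\le(k+1)\sigma_{k+1}(N)\le(k+1)\sigma_{k+1}(A)\le(k+1)\opt .
\]
There is such an entry, and it satisfies $|\rho|\ge(k\Delta)^{-k}$ by integrality. Also $\opt\le nd\Delta$. We can therefore record a power of two $\tau\in[\opt,2\,\opt]$ with $O(\log(k\log\Delta))$ bits.

Let $A^*$ be the projection of $A$ onto an optimal subspace. The matrix $A^*-A_0$ has rank at most $2k$ and Frobenius norm at most $(k+2)\sqrt{nd}\,\tau$. Using (F3), record a matrix $A_1$ of rank at most $2k$ within Frobenius distance $\tau/\sqrt n$ of it. Then $Z=A-A_0-A_1$, whose rows we call $z_i$, satisfies $\|Z\|_{1,2}\le2\tau$. Record the least positive multiple $w_i$ of $\tau/n$ with $w_i\ge\|z_i\|$, so that $\sum_iw_i\le3\tau$. This step uses $O((n+d)k\log\Delta)$ bits.

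\emph{Step 2: a subspace of dimension $O(k/\eps)$.} We run the greedy procedure of \cite{SW18} over a net, with threshold $\eps$ in place of $\eps^2$. Applying (F1) to orthonormal frames in the operator norm gives a family $\mathcal N$ of $2^{O(dk\log(1/\eps))}$ subspaces of dimension at most $k$, such that every $W$ of dimension at most $k$ has $\|\P_W-\P_{\tilde W}\|\le\eps$ for some $\tilde W\in\mathcal N$.

Start with $Q$ equal to the sum of the row spaces of $A_0$ and $A_1$, so that $\cost(A,Q)\le2\tau$. As long as adding some $\tilde W\in\mathcal N$ to $Q$ lowers the cost by more than $\eps\tau$, add it and record it. There are at most $2/\eps$ additions.

Consider the final $Q$, any $W\perp Q$ of dimension at most $k$, and its approximation $\tilde W$. With $b_i=(I-\P_Q)a_i$,
\[
\dist(a_i,Q+\tilde W)\le\dist(b_i,\tilde W)\le\dist(a_i,Q+W)+\eps\|b_i\| .
\]
Summing over $i$ and using the stopping rule gives
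\begin{equation}\label{eq:stable}
\sum_i\big(\dist(a_i,Q)-\dist(a_i,Q+W)\big)\le3\eps\tau ,
\end{equation}
where every term is nonnegative. Both $\|\P_Qz_i\|$ and $\dist(a_i,Q)$ are at most $w_i$. Record $\P_Qz_i$ and $\dist(a_i,Q)$, each with error at most $\eps w_i$. This step uses $O((n+d)(k/\eps)\log(1/\eps))$ bits.

\emph{Step 3: the reweighted residual.} Define the norm
\[
\|F\|_{(k)}=\max_{\dim W\le k}\|F\P_W\|_F .
\]
It equals the maximum of $\langle F,N\rangle$ over matrices $N$ of rank at most $k$ with $\|N\|_F\le1$. Fix a $1/2$-net of these matrices, as in (F3). The maximizer differs from some net point $N$ by a matrix of rank at most $2k$, so
\[
\langle F,N\rangle\ge\|F\|_{(k)}-\tfrac12\|F\|_{(2k)}\ge(1-2^{-1/2})\|F\|_{(k)}\ge\tfrac14\|F\|_{(k)} .
\]
Let $D=\diag(\sqrt{3\tau w_i})$, and start with $F=D^{-1}Z$, which has $\|F\|_F\le1$. As long as $\|F\|_{(k)}>\eps$, record such a net point $N$ and replace $F$ by $F-\eps N/4$. Each replacement lowers $\|F\|_F^2$ by at least $\eps^2/16$, so there are at most $16/\eps^2$ of them. This step uses $O((n+d)k/\eps^2)$ bits, and it determines $D^{-1}Z$ with error at most $\eps$ in the norm $\|\cdot\|_{(k)}$.

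\emph{Correctness.} Let $A$ and $A'$ have the same record. They share $\tau$, $w$ and $Q$, and $A-A'=Z-Z'$. Given a $k$-shape $S$, let $W=(I-\P_Q)\spn(S)$. Step 2 gives $\|(A-A')\P_Q\|_{1,2}\le6\eps\tau$. Step 3 and Cauchy--Schwarz give
\[
\|(A-A')\P_W\|_{1,2}\le\|D\|_F\,\|D^{-1}(Z-Z')\P_W\|_F\le6\eps\tau .
\]
The recorded distances, together with \eqref{eq:stable} for both inputs, give
\[
\sum_i\big|\dist(a_i,Q+W)-\dist(a_i',Q+W)\big|\le12\eps\tau .
\]
Since $S\subseteq Q+W$, every point $a$ satisfies $\dist(a,S)^2=\dist(\P_{Q+W}a,S)^2+\dist(a,Q+W)^2$. Adding the three bounds, we get
\[
|\cost(A,S)-\cost(A',S)|\le24\eps\tau\le48\eps\cost(A,S).
\]
Replacing $\eps$ by $\eps/48$ completes the proof.
\end{proof}

\end{document}
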